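\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\H{\mathrm{H}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Fourier-Mukai transforms, traces, and mirror families of generalized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawon showed that an elliptic K3 surface and its Jacobian lie in two $\P^1$-families of generalized K3 surfaces whose general members are mirror partners, and that the Fourier-Mukai transform matches these families to first order, up to a $B$-field correction. We give a short proof. Toda's isomorphism $\phi_T$ is computed by applying Serre duality to four sheaves, with no use of Hochschild homology, C{\u a}ld{\u a}raru's conjecture, or the theorem of Macr{\`i} and Stellari. Both families, together with their tangent directions, come from a single formula for a pure spinor.
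\end{abstract}

\section{Introduction}

Hitchin's generalized complex geometry~\cite{hitchin03} allows a complex manifold to be deformed into a symplectic one. One can therefore ask whether two complex manifolds related by a Fourier-Mukai transform can be deformed, compatibly with the transform, into a mirror pair. Sawon~\cite{sawon12} showed how to do this for an elliptic K3 surface $X$ and its Jacobian $Y$. In this article we give a more elementary proof of his theorem.

Compatibility is measured in the space
$$HT^2(X)=\H^2(X,\O)\oplus\H^1(X,T)\oplus\H^0(X,\Lambda^2T).$$
Its elements describe first order deformations of $X$ as a generalized complex manifold, by Gualtieri~\cite{gualtieri11}, and also of the category of coherent sheaves on $X$, by Toda~\cite{toda09}. An equivalence $\Phi:D^b(X)\rightarrow D^b(Y)$ acts on Hochschild cohomology, and Toda transported this action to an isomorphism $\phi_T:HT^2(X)\rightarrow HT^2(Y)$. The hard step in the theorem is to calculate $\phi_T$. Sawon passes from Hochschild cohomology to Hochschild homology and then to singular cohomology, twisting by the square root of the Todd class and untwisting at the end. This route rests on two substantial theorems. One is C{\u a}ld{\u a}raru's conjecture on module structures, proved by Calaque, Rossi, and Van den Bergh~\cite{crv12} (see~\cite{hn11,mns08} for K3 surfaces). The other is the comparison by Macr{\`i} and Stellari~\cite{ms09}, based on work of Ramadoss~\cite{ramadoss08}, of the actions of $\Phi$ on Hochschild homology and on singular cohomology.

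We use neither theorem. A class $u\in HT^2(X)$ can be evaluated on a sheaf $E$, giving an element of $\Ext^2(E,E)$, and evaluation commutes with $\Phi$ by the very definition of $\phi_T$. Taking traces gives one linear equation for $\phi_T(u)$ for each simple sheaf $E$. On a generic $X$ only four of these equations are independent, while $HT^2$ has dimension $22$. However, the square of $\Phi$ is the fibrewise involution, up to a shift. Thus $\phi_T$ preserves the eigenspaces of this involution, and the eigenspace that concerns us has dimension exactly four. A point, a fibre, the section, and the surface itself then supply all the equations we need.

The geometric half of the proof can also be shortened. Both of Sawon's families are given by pure spinors of the form $\sigma+2\zeta\kappa-\zeta^2\bar{\sigma}$. If we take this as their definition, then one calculation constructs both families and another finds both tangent directions. No matrices, spherical coordinates, or eigenvector equations are needed.

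The families and the final formulae are those of~\cite{sawon12}, and the second family goes back to Gualtieri~\cite{gualtieri11}. Sawon derives its spinor from the matrix description, and remarks that the tangent direction can be read from it. Working directly with isotropic spinors follows Huybrechts~\cite{huybrechts05} and Glover and Sawon~\cite{gs15}. Traces of Hochschild classes on objects underlie the treatments of the Chern character by Markarian~\cite{markarian09} and C{\u a}ld{\u a}raru~\cite{caldararu05}, and Lemma~\ref{trace} below is an easy case of the semiregularity formula of Buchweitz and Flenner~\cite{bf08}. The evaluation map was studied by Huang~\cite{huang20}, and Markman~\cite{markman21} exploited its invariance under equivalences. What we add is the observation that these traces, combined with the involution, suffice to determine $\phi_T$ on the relevant classes. Like Sawon, we rely on Yau's theorem and on the inversion formula for $\Phi$.

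\section{Statement of results}

We write $M$ for the smooth four-manifold underlying a K3 surface, and call $M$ together with a generalized complex structure a generalized K3 surface.

\begin{thm}[Sawon~\cite{sawon12}]
\label{main}
Let $X\rightarrow\P^1$ be an elliptic K3 surface with a section, all of whose fibres are irreducible. Write $Y$ for its Jacobian and $\Phi:D^b(X)\rightarrow D^b(Y)$ for the equivalence defined by the relative Poincar{\'e} sheaf. To every real number $t>1$ one can attach two families of generalized K3 surfaces, $(M,\mathcal{I}_{\zeta})$ and $(M,\mathcal{J}_{\zeta})$, depending holomorphically on $\zeta\in\P^1$, such that:
\begin{enumerate}
\item every $\mathcal{I}_{\zeta}$ is a complex structure, and the members at $0$ and $\infty$ are $X$ and $\overline{X}$,
\item the members of the second family at $0$ and $\infty$ are $Y$ and $\overline{Y}$, every other $\mathcal{J}_{\zeta}$ is a $B$-field transform of a symplectic structure, and $\mathcal{J}_{\zeta}$ is itself symplectic when $|\zeta|=1$,
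\item the directions $u_t\in HT^2(X)$ and $v_t\in HT^2(Y)$ of the two families at $\zeta=0$ satisfy
$$\phi_T(u_t)=v_t-\frac{1}{2t}\bar{\sigma}$$
for a holomorphic two-form $\sigma$ on $Y$ independent of $t$, so they correspond up to a $B$-field correction that tends to zero as $t\rightarrow\infty$,
\item for $\zeta\neq 0,\infty$, the surface $(M,\mathcal{J}_{\zeta})$ is the mirror of $(M,\mathcal{I}_{\zeta})$ in the sense of Gross~\cite{gross99}.
\end{enumerate}
\end{thm}

\noindent
Sawon takes $X$ to be generic, in which case its fibres are irreducible. We calculate $\phi_T$ in Section~3. The families are constructed in Section~4, where we prove (1) and (2). Parts (3) and (4) are proved in Sections~5 and~6.

\section{Fourier-Mukai transforms}

\subsection{The involution and four sheaves}

Let $C\subset X$ be the section, $F$ a smooth fibre, and $p$ their point of intersection. We use the same letters for the curves and their classes, so $C^2=-2$, $C.F=1$, and $F^2=0$. Let $\eta\in\H^4(X,\mathbb{Z})$ be the class of a point, and fix a holomorphic two-form $\sigma$ with $[\sigma\bar{\sigma}]=4\eta$.

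Let $\iota$ be the involution of $X$ that acts as $-1$ on the fibres. As the fibres are irreducible, $X$ is its own Weierstrass model, and $X/\iota$ is a $\P^1$-bundle over $\P^1$ (see~\cite{miranda89}). The $\iota$-invariant part of $\H^{\bullet}(X,\C)$ therefore has dimension four, and must be
$$N:=\C 1\oplus\C C\oplus\C F\oplus\C\eta.$$
In particular $\sigma$ is not invariant, so $\iota^*\sigma=-\sigma$.

Identify $Y$ with $X$ by sending a point $x$ to the degree zero sheaf $\mathfrak{m}_x(C)$ on the fibre through $x$. With Sawon's normalization, the kernel of $\Phi$ is then the sheaf
$$\L=\mathcal{I}_{\Delta}\otimes\pi_1^*\O_X(C)\otimes\pi_2^*\O_X(C)\otimes\pi_{\P^1}^*\O(3)$$
on $X\times_{\P^1}X$. It is symmetric, it is flat over both factors, and its restriction to $C\times_{\P^1}X\cong X$ is the pull-back of $\O_{\P^1}(1)$. The inversion formula of Mukai~\cite{mukai87}, proved in this setting by Bartocci et al.~\cite[Theorems~2.8 and~3.2]{bbhm98}, states that the convolution of $\L$ with itself is the structure sheaf of the graph of $\iota$, placed in degree one. Thus
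\begin{equation}
\label{square}
\Phi\circ\Phi\cong\iota^*[-1].
\end{equation}
Restricting $\L$ gives the first two rows of the following table, and the other two follow from them by~(\ref{square}).
\begin{equation}
\label{table}
\begin{array}{c|c|c|c}
E & \Phi(E) & \ch(E) & \ch(\Phi(E)) \\ \hline
\O_p & \O_F & \eta & F \\
\O_C(-1) & \O_X & C & 1 \\
\O_F & \O_p[-1] & F & -\eta \\
\O_X & \O_C(-1)[-1] & 1 & -C
\end{array}
\end{equation}

\subsection{Hochschild classes and traces}

The Mukai pairing of two even forms on $M$ is the four-form
$$(\varphi,\varphi'):=\varphi_2\wedge\varphi'_2-\varphi_0\wedge\varphi'_4-\varphi_4\wedge\varphi'_0,$$
where subscripts denote degrees. Its integral is a pairing $\langle-,-\rangle$ on cohomology.

Vectors act on forms by contraction and covectors by wedge product; we denote this Clifford action by a dot. Write $u\in HT^2(X)$ as $\alpha+\beta+\gamma$, with $\alpha\in\H^2(X,\O)$, $\beta\in\H^1(X,T)$, and $\gamma\in\H^0(X,\Lambda^2T)$. In terms of Dolbeault representatives, $\alpha$ acts by wedge product, $\beta$ as a derivation of type $(-1,1)$, and $\gamma$ by contraction. Since $\sigma$ identifies $\Lambda^qT$ with $\Omega^{2-q}$, the map
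\begin{equation}
\label{contract}
HT^2(X)\longrightarrow\H^0(X,\C)\oplus\H^{1,1}(X)\oplus\H^4(X,\C),\qquad u\mapsto u\cdot\sigma
\end{equation}
is an isomorphism.

Every object $E\in D^b(X)$ has an Atiyah class $a(E)\in\Ext^1(E,E\otimes\Omega^1)$, and $\tr\exp a(E)=\ch(E)$ (see~\cite[Section~10.1]{hl10}). As in~\cite{sawon12}, we suppress factors of $2\pi i$, so that Chern characters are the topological ones. The Hochschild-Kostant-Rosenberg isomorphism
$$HT^2(X)\cong HH^2(X)=\Hom_{X\times X}(\O_{\Delta},\O_{\Delta}[2])$$
is contraction with the exponential of the universal Atiyah class (see \cite[Proposition~4.4]{caldararu05} or \cite[Section~5]{toda09}). As a morphism of kernels, $u$ defines a natural transformation $\mathrm{Id}\rightarrow[2]$, whose value on $E$ is therefore
\begin{equation}
\label{value}
u_E=\alpha\cdot\mathrm{id}_E+\beta\cdot a(E)+\tfrac{1}{2}\gamma\cdot a(E)^2\in\Ext^2(E,E).
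\end{equation}

Convolution with the kernel of $\Phi$ gives isomorphisms
$$HH^2(X)\longrightarrow\Ext^2_{X\times Y}(\L,\L)\longleftarrow HH^2(Y),$$
and $\phi_T(u)$ is the class with the same image as $u$ in the middle group \cite[Section~5]{toda09}. Evaluating this common image on $E$ gives
\begin{equation}
\label{natural}
\Phi(u_E)=\phi_T(u)_{\Phi(E)}.
\end{equation}
The construction of $\phi_T$ from a kernel respects composition. It assigns the identity to a shift, and pull-back of polyvector fields to pull-back by an automorphism. Hence~(\ref{square}) gives
\begin{equation}
\label{square2}
\phi_T^2=\iota^*.
\end{equation}

For $h\in\Ext^2(E,E)$ define
$$\tau(h):=\int_X\sigma\wedge\tr(h).$$
Given $f\in\Hom(E,G)$ and $g\in\Ext^2(G,E)$ we have $\tau(gf)=\tau(fg)$, and Serre duality says that this pairing of $\Hom(E,G)$ with $\Ext^2(G,E)$ is perfect.

\begin{lem}
\label{trace}
For all $u\in HT^2(X)$ and $E\in D^b(X)$ we have
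$$\tau(u_E)=-\langle u\cdot\sigma,\ch(E)\rangle.$$
\end{lem}

\begin{prf}
The trace of~(\ref{value}) is $\alpha\cdot\ch_0+\beta\cdot\ch_1+\gamma\cdot\ch_2$, where $\ch_i$ is the $(i,i)$-component of $\ch(E)$. Wedging the three terms with $\sigma$ gives
$$(\alpha\cdot\sigma)\ch_0,\qquad-(\beta\cdot\sigma)\wedge\ch_1,\qquad\mbox{and}\qquad(\gamma\cdot\sigma)\ch_2.$$
For the second term, apply the derivation $\beta$ to $\sigma\wedge\ch_1=0$; for the third, write $\ch_2$ as a multiple of $\sigma\bar{\sigma}$. Now integrate.
\end{prf}

\begin{lem}
\label{constant}
There is a constant $c$ such that $\tau(\Phi(h))=c\,\tau(h)$ for each of the four sheaves $E$ in~(\ref{table}) and all $h\in\Ext^2(E,E)$.
\end{lem}

\begin{prf}
Each $E$ is simple, so $\tau:\Ext^2(E,E)\rightarrow\C$ is an isomorphism by Serre duality. Hence $\tau\circ\Phi=c_E\tau$ on this space, for some constant $c_E$. Choose a non-zero map $f:E\rightarrow\O_p$, and then $g\in\Ext^2(\O_p,E)$ with $\tau(gf)=\tau(fg)=1$. We find
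$$c_E=\tau(\Phi(g)\Phi(f))=\tau(\Phi(f)\Phi(g))=c_{\O_p}.$$
\end{prf}

\begin{prp}
\label{phiT}
After composing the identification $Y\cong X$ with $\iota$ if necessary, the following holds. If $u\in HT^2(X)$ and $D:=u\cdot\sigma$ is a linear combination of $C$ and $F$, then
$$\phi_T(u)\cdot\sigma=(D.F)1-(D.C)\eta.$$
\end{prp}

\begin{prf}
Use the isomorphism~(\ref{contract}) to define $\psi$ by $\psi(u\cdot\sigma)=\phi_T(u)\cdot\sigma$. Since $\iota^*\sigma=-\sigma$, equation~(\ref{square2}) becomes $\psi^2=-\iota^*$. Therefore $N$ is the kernel of $\psi^2+1$, and $\psi$ preserves $N$.

Apply $\tau$ to~(\ref{natural}). Lemmas~\ref{trace} and~\ref{constant} give
\begin{equation}
\label{key}
\langle\psi(w),\ch(\Phi(E))\rangle=c\,\langle w,\ch(E)\rangle
\end{equation}
for all $w\in N$ and each of the four sheaves. For $w=D$, the rows of~(\ref{table}) yield
$$\langle\psi(D),F\rangle=0,\qquad\langle\psi(D),1\rangle=c\,D.C,$$
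$$\langle\psi(D),\eta\rangle=-c\,D.F,\qquad\langle\psi(D),C\rangle=0.$$
The Mukai pairing is non-degenerate on $N$, so these equations determine $\psi(D)$:
$$\psi(D)=c\big((D.F)1-(D.C)\eta\big).$$
To find $c$, take $E=\O_p$ and $w=\psi(C)$ in~(\ref{key}). Then $\psi(w)=-C$, and
$$-1=\langle -C,F\rangle=c\,\langle\psi(C),\eta\rangle=-c^2.$$
So $c=\pm1$. Composing the identification with $\iota$ replaces $\phi_T$ by $\iota^*\phi_T$, and hence replaces $\psi|_N$ by $-\psi|_N$. We can therefore arrange that $c=1$.
\end{prf}

\noindent
We use this identification of $Y$ with $X$ from now on. It preserves the section and the fibres, and it lets us regard $\sigma$ as a form on either surface.

\begin{rmk}
The cases $D=C$ and $D=F$ recover the last two lines of \cite[Lemma~8]{sawon12}.
\end{rmk}

\section{The construction of the families}

\subsection{Conics of pure spinors}

We recall the description of generalized complex structures by spinors, from Hitchin~\cite{hitchin03} and Huybrechts~\cite[Section~1]{huybrechts05}. Let $\varphi$ be a closed, even, complex form on $M$ satisfying
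$$(\varphi,\varphi)=0\qquad\mbox{and}\qquad(\varphi,\bar{\varphi})>0$$
at every point. Then the annihilator $L\subset(TM\oplus T^*M)\otimes\C$ of $\varphi$ is the $+i$-eigenbundle of a generalized complex structure, and at each point the forms annihilated by $L$ are the multiples of $\varphi$. If $\varphi$ is a two-form, we obtain a complex structure with holomorphic two-form $\varphi$. If $\varphi$ is a constant multiple of $\exp(B+i\omega)$, with $B$ and $\omega$ real two-forms, then $\omega$ is symplectic and we obtain its transform by the $B$-field $B$.

\begin{lem}
\label{conic}
Let $\kappa$ be a closed, even, real form with $(\kappa,\sigma)=0$ and $2(\kappa,\kappa)=\sigma\bar{\sigma}$. Then the forms
$$\varphi_{\zeta}=\sigma+2\zeta\kappa-\zeta^2\bar{\sigma}$$
define a family of generalized complex structures depending holomorphically on $\zeta\in\P^1$. Its members at $0$ and $\infty$ are $X$ and $\overline{X}$.
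\end{lem}

\begin{prf}
The form $\varphi_{\zeta}$ is closed, and
$$(\varphi_{\zeta},\varphi_{\zeta})=4\zeta^2(\kappa,\kappa)-2\zeta^2\sigma\bar{\sigma}=0,\qquad(\varphi_{\zeta},\overline{\varphi_{\zeta}})=(1+|\zeta|^2)^2\sigma\bar{\sigma}>0.$$
We have $\varphi_0=\sigma$. Near $\infty$ we use the multiple $-\zeta^{-2}\varphi_{\zeta}$, which is holomorphic there and takes the value $\bar{\sigma}$ at $\infty$.
\end{prf}

\subsection{The first family}

\begin{prf}{\bf of Theorem~\ref{main}(1)}
For $b>2$ the class $C+bF$ has positive square and is positive on $C$ and on the fibres. It is also positive on any other irreducible curve $\Gamma$, because $\Gamma.C\geq0$ and $\Gamma.F>0$. So it is a K{\"a}hler class, by the Nakai-Moishezon criterion for rational $b$ and by convexity for real $b$. In particular, $\frac{1}{t}(C+(t^2+1)F)$ is a K{\"a}hler class, and its square is $2=\frac{1}{2}\int_X\sigma\bar{\sigma}$. By Yau's theorem~\cite{yau78} there is a K{\"a}hler form $\omega$ with
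\begin{equation}
\label{omega}
[\omega]=\frac{1}{t}\big(C+(t^2+1)F\big)\qquad\mbox{and}\qquad 2\omega^2=\sigma\bar{\sigma}.
\end{equation}
Define $\mathcal{I}_{\zeta}$ by taking $\kappa=\omega$ in Lemma~\ref{conic}. All of the spinors are two-forms, so every $\mathcal{I}_{\zeta}$ is a complex structure. (This is the twistor family~\cite{hklr87}.)
\end{prf}

\subsection{The second family}

\begin{prf}{\bf of Theorem~\ref{main}(2)}
On $Y$, the form
$$\kappa=\frac{1}{t}-\frac{t}{4}\sigma\bar{\sigma}$$
also satisfies the hypotheses of Lemma~\ref{conic}. Let $\mathcal{J}_{\zeta}$ be the resulting family, whose members at $0$ and $\infty$ are $Y$ and $\overline{Y}$. For all other $\zeta$, expanding the exponential shows that
\begin{equation}
\label{exp}
\varphi_{\zeta}=\frac{2\zeta}{t}\exp(B_{\zeta}+i\omega_{\zeta}),\qquad\mbox{where}\qquad B_{\zeta}+i\omega_{\zeta}:=\frac{t}{2}\left(\frac{\sigma}{\zeta}-\zeta\bar{\sigma}\right).
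\end{equation}
So $\mathcal{J}_{\zeta}$ is the transform of the symplectic structure $\omega_{\zeta}$ by the $B$-field
$$B_{\zeta}=\frac{t}{2}(1-|\zeta|^2)\,\mathrm{Re}(\sigma/\zeta),$$
which is zero when $|\zeta|=1$.
\end{prf}

\section{Deformation theory}

\subsection{The direction of a conic}

The $+i$-eigenbundle of the complex surface $X$ is $L_0=T^{0,1}\oplus\Omega^{1,0}$, with dual $L_0^*=\Omega^{0,1}\oplus T^{1,0}$. To first order, the eigenbundles $L_{\zeta}$ of a holomorphic family through $X$ are the graphs of the maps $x\mapsto\zeta\,i_x\epsilon$ from $L_0$ to $L_0^*$, where $\epsilon$ is a $\bar{\partial}$-closed section of
$$\Lambda^2L_0^*=\Omega^{0,2}\oplus(\Omega^{0,1}\otimes T^{1,0})\oplus\Lambda^2T^{1,0}.$$
The direction of the family is the class $[\epsilon]\in HT^2(X)$ (see Gualtieri~\cite[Section~5]{gualtieri11}).

\begin{lem}
\label{direction}
The direction $u$ of the family in Lemma~\ref{conic} satisfies $u\cdot\sigma=-2[\kappa]$.
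\end{lem}

\begin{prf}
Let $x\in L_0$. Since $x\cdot\sigma=0$, the Clifford relations give $(i_x\epsilon)\cdot\sigma=x\cdot\epsilon\cdot\sigma$. As $L_{\zeta}$ annihilates $\varphi_{\zeta}$, the coefficient of $\zeta$ in $(x+\zeta\,i_x\epsilon)\cdot(\sigma+2\zeta\kappa)$ vanishes, that is,
$$x\cdot(2\kappa+\epsilon\cdot\sigma)=0.$$
Thus $2\kappa+\epsilon\cdot\sigma$ is a multiple of $\sigma$ at each point. But $\epsilon\cdot\sigma$ has only components of type $(q,q)$, and $\kappa$ has no $(2,0)$-component because $(\kappa,\bar{\sigma})=0$. The multiple is therefore zero.
\end{prf}

\subsection{Comparing the two directions}

\begin{prf}{\bf of Theorem~\ref{main}(3)}
Applying Lemma~\ref{direction} to the two families gives
$$u_t\cdot\sigma=-2[\omega]\qquad\mbox{and}\qquad v_t\cdot\sigma=-2\left(\frac{1}{t}-t\eta\right).$$
By~(\ref{omega}), we have $[\omega].F=\frac{1}{t}$ and $[\omega].C=t-\frac{1}{t}$. Proposition~\ref{phiT} now shows that
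$$\phi_T(u_t)\cdot\sigma=-2\left(\frac{1}{t}-\Big(t-\frac{1}{t}\Big)\eta\right)=v_t\cdot\sigma-\frac{2}{t}\eta=\left(v_t-\frac{1}{2t}\bar{\sigma}\right)\cdot\sigma.$$
The result follows because~(\ref{contract}) is injective.
\end{prf}

\begin{rmk}
The proof shows where the correction comes from. The $\H^2(Y,\O)$-component of a class is its value on $\O_Y=\Phi(\O_C(-1))$. For $\phi_T(u_t)$ this component is therefore governed by the area $t-\frac{1}{t}$ of the section. For $v_t$, purity of the spinor forces it to be governed by $t$, the reciprocal of the area of a fibre.
\end{rmk}

\section{Mirror symmetry}

The mirror map of Gross~\cite{gross99}, as presented in \cite[Section~1]{gw00}, depends on the hyperbolic plane spanned by $C$ and $F$. The version meant in Theorem~\ref{main} is that of \cite[Section~6.1]{sawon12}, which retains the complex structure on one side and the symplectic form and $B$-field on the other. Take a complex K3 surface with holomorphic two-form $\Omega$, scaled so that $[\Omega].F$ is real and non-zero. A symplectic K3 surface $(M,\check{\omega})$ with $B$-field $\check{B}$ is its mirror if
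$$[\check{B}+i\check{\omega}]\equiv\frac{[\Omega]}{[\Omega].F}-C\qquad\mathrm{mod}\ F.$$

\begin{prf}{\bf of Theorem~\ref{main}(4)}
Let $\zeta\neq0,\infty$. Dividing the spinor of $\mathcal{I}_{\zeta}$ by $2\zeta/t$ and comparing with~(\ref{exp}), we see that
$$\Omega=t\omega+B_{\zeta}+i\omega_{\zeta}$$
is a holomorphic two-form on $(M,\mathcal{I}_{\zeta})$. By~(\ref{omega}) its class is
$$[\Omega]=C+(t^2+1)F+[B_{\zeta}+i\omega_{\zeta}].$$
The last term is a combination of $[\sigma]$ and $[\bar{\sigma}]$, so it is orthogonal to $F$. Hence $[\Omega].F=1$ and $[B_{\zeta}+i\omega_{\zeta}]\equiv[\Omega]-C$ modulo $F$, as required.
\end{prf}

\end{document}
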